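\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\A{\mathbb{A}}
\def\U{\mathbf{U}}
\def\hU{\widehat{\mathbf{U}}}
\def\cU{\check{\mathbf{U}}}
\def\bd{\mathbf{d}}
\def\bi{\mathbf{i}}
\def\bk{\mathbf{k}}
\def\bn{\mathbf{n}}
\def\bs{\mathbf{s}}
\def\bt{\mathbf{t}}
\def\bx{\mathbf{x}}
\def\n{\mathfrak{n}}
\def\cL{\mathcal{L}}
\def\cK{\mathcal{K}}
\def\cC{\mathcal{C}}
\def\cR{\mathcal{R}}
\def\tF{\widetilde{\mathcal{F}}}
\def\tf{\tilde{f}}
\def\te{\tilde{e}}
\def\Ql{\overline{\mathbb{Q}}_\ell}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\parag}[1]{\medskip\noindent\textbf{#1}\ }

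\begin{document}

\title[Canonical and global bases for quivers with loops]
{Canonical and global bases\\ for quivers with loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Kang and Schiffmann that the canonical and global bases of a quantum generalized Kac-Moody algebra coincide. More generally, we express all simple Lusztig sheaves of an arbitrary quiver in terms of a global basis.
\end{abstract}

\maketitle

\section*{Introduction}

The negative half of the quantum group of a symmetric Kac-Moody algebra has two distinguished bases. Lusztig's \emph{canonical basis} consists of simple perverse sheaves on the representation spaces of a quiver without loops \cite{L1}. Kashiwara's \emph{global basis} is obtained algebraically, by lifting a basis from $v=0$ \cite{Kas}. By a theorem of Grojnowski and Lusztig they are equal \cite{GL}.

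\medskip

Quivers with loops lead to \emph{generalized Kac-Moody algebras}. For these, Jeong, Kang and Kashiwara defined a global basis \cite{JKK}, and Kang and Schiffmann defined a canonical basis made of semisimple perverse sheaves \cite{KS,KS2}. Kang and Schiffmann identified the two when no vertex is \emph{isotropic} (carries exactly one loop), and conjectured that this hypothesis is superfluous. Li and Lin proved that the canonical basis does not depend on the number of loops at an imaginary vertex, and left the same question open for the global basis \cite{LL}. Isotropic vertices are also excluded from the comparison with projective modules over quiver Hecke algebras in \cite{KKP}.

\medskip

Lusztig attached to a quiver with loops a larger algebra, whose basis consists of all the simple perverse sheaves arising from partial flags \cite{L3}. Li and Lin found generators for it in the absence of isotropic vertices, and Bozec found a presentation in general \cite{Boz}. For a categorification by quiver Hecke algebras in this setting, see \cite{KKT}. Fan, Han, Kang and Kim study Bozec's algebra with primitive generators and rescaled Kashiwara operators, and state that their global basis is the image of Lusztig's basis under an automorphism \cite{FHKK}. Without isotropic vertices, that statement is the counterpart of Theorem~\ref{T:main} below. It does not involve the Kostka numbers that we find at isotropic vertices, and we do not use it.

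\medskip

In this paper we compare the algebraic and geometric bases for every quiver. We prove the Kang-Schiffmann conjecture, and we decompose each of their semisimple sheaves into simple ones (Theorem~\ref{T:KS}). We then go beyond the conjecture and determine the whole of Lusztig's basis. Its elements are indexed by the elements of the crystal of \cite{JKK}, decorated with partitions at the isotropic vertices and with compositions at the other imaginary vertices. The transition matrix to the global basis of the larger algebra is an explicit product of Kostka matrices (Theorem~\ref{T:main}). Finally, for every \emph{symmetrizable} Borcherds-Cartan matrix we identify the global basis with an explicit part of the canonical basis of an ordinary quantum group (Theorem~\ref{T:unf}).

\medskip

The method is to \emph{unfold} each imaginary vertex into real vertices, each used only once. Auxiliary vertices of this kind serve as framings in the work of Li \cite{Li} and of Fang and He \cite{FH}; here the symmetric groups permuting them play the main role. We borrow the factorization through flags at the imaginary vertices from \cite{KS,LL}, where partial flags are also treated in \cite{LL}. The dimension count of Section~5.3 goes back to \cite{L3}, and the way we compute morphisms follows \cite[Chapter 8]{CG}. The bare equality of the two bases in Theorem~\ref{T:KS} can also be deduced from \cite{KS}, \cite{LL} and the remark ending Section~1.2. Our proof relies only on the theory for quivers without loops and on Springer theory for $GL_n$.

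\section{Quantum generalized Kac-Moody algebras}

\parag{1.1. Data.} A \emph{datum} is a countable set $I=I^{re}\sqcup I^{im}$ with integers $i\cdot j=j\cdot i$ such that
\begin{enumerate}
\item[i)] $i\cdot j\le 0$ if $i\ne j$, and $j\cdot j\le 0$ if $j\in I^{im}$;
\item[ii)] for $i\in I^{re}$, $s_i=\frac12 i\cdot i$ is a positive integer and $a_{ij}=(i\cdot j)/s_i\in\Z$ for all $j$.
\end{enumerate}
A symmetrizable integral Borcherds-Cartan matrix gives a datum by $i\cdot j=s_ia_{ij}$. Charges are taken into account by repeating indices \cite[Remark 1.3]{JKK}. If $I^{im}=\emptyset$ we speak of a \emph{Cartan datum}.

The negative half $\U=\U(I)$ of the associated quantum group \cite{Ka,JKK} is the $\Q(v)$-algebra with generators $F_i$ ($i\in I$) and relations
\begin{gather}
\sum_{n=0}^{1-a_{ij}}(-1)^nF_i^{(n)}F_jF_i^{(1-a_{ij}-n)}=0\qquad(i\in I^{re},\ j\ne i),\label{E:serre}\\
F_iF_j=F_jF_i\qquad(i\cdot j=0).\label{E:comm}
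\end{gather}
Here $F_i^{(n)}=F_i^n/[n]_{v^{s_i}}!$. The algebra is graded by $\N^{\oplus I}$, with $F_i$ of weight $\epsilon_i$. For a word $\bi=(i_1,\dots,i_r)$ we write $F_\bi=F_{i_1}\cdots F_{i_r}$.

Put $\A=\Z[v,v^{-1}]$, and let $\A_0\subset\Q(v)$ be the ring of functions regular at $0$. The $\A$-form $\U_\A$ is generated by the $F_i^{(n)}$ for $i$ real and the $F_j$ for $j$ imaginary. The bar involution fixes the $F_i$ and sends $v$ to $v^{-1}$.

\parag{1.2. Global bases.} For $i\in I^{re}$ there is an endomorphism $e_i'$ of $\U$ with
\begin{equation}\label{E:eprime}
e_i'(1)=0,\qquad e_i'(F_ju)=\delta_{ij}u+v^{-i\cdot j}F_je_i'(u).
\end{equation}
Each $u\in\U$ is uniquely a sum $\sum_nF_i^{(n)}u_n$ with $e_i'u_n=0$, and one sets
\[
\tf_iu=\sum_{n\ge0}F_i^{(n+1)}u_n,\qquad \te_iu=\sum_{n\ge1}F_i^{(n-1)}u_n.
\]
For $j\in I^{im}$ the same recipe is used in \cite{JKK} with $F_j^n$ in place of divided powers, so that
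\[
\tf_ju=F_ju .
\]
Write $\tf_\bi=\tf_{i_1}\cdots\tf_{i_r}$. Let $\cL$ be the $\A_0$-span of the elements $\tf_\bi1$, and let $B=\bigsqcup_\bd B_\bd$ be the set of their classes in $\cL/v\cL$.

\begin{theo}[\cite{Kas,JKK}]\label{T:glob}
The set $B$ is a basis of $\cL/v\cL$. There are bar-invariant elements $G(b)\equiv b \pmod{v\cL}$, for $b\in B$, which form both an $\A$-basis of $\U_\A$ and an $\A_0$-basis of $\cL$.
\end{theo}

These elements form the \emph{global basis}. We need the theorem only for Cartan data, as the general case will be recovered in Section~2. A bar-invariant element of $\A\cap\A_0$ is an integer, whence the following uniqueness property:
\begin{equation}\label{E:uniq}
\text{a bar-invariant element of $\U_\A\cap\cL$ is determined by its class in $\cL/v\cL$.}
\end{equation}

We remark that the numbers $j\cdot j$, $j\in I^{im}$, enter neither the presentation of $\U$ nor the operators $\tf_i$. The global basis is therefore independent of them.

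\parag{1.3. The Kac-Moody case.} For a Cartan datum we use two more results of \cite{Kas}. First, $\te_i$ preserves $\cL$, we have $\te_i\tf_i=1$, and $b\in B$ satisfies $\te_ib\ne0$ if and only if $b\in\tf_iB$. Second, the bilinear form with $(1,1)=1$ and $(F_iu,u')=(u,e'_iu')$ satisfies
\begin{equation}\label{E:orth}
(G(b),G(b'))\in\delta_{bb'}+v\A_0 .
\end{equation}
By (\ref{E:eprime}), this form is given on monomials by
\begin{equation}\label{E:form}
(F_\bi,F_\bk)=\sum_\sigma\ \prod_{t<t',\ \sigma(t)>\sigma(t')}v^{-i_t\cdot i_{t'}},
\end{equation}
where $\sigma$ runs over the bijections such that $k_{\sigma(t)}=i_t$ for all $t$.

\section{Unfolding the imaginary vertices}

\parag{2.1. The unfolded datum.} Let $I^\sharp=I^{re}\sqcup\{j_a\mid j\in I^{im},\ a\ge1\}$, and let $p:I^\sharp\to I$ be the projection. We call the $j_a$ the \emph{labels} of $j$. Put $x\cdot x=2$ if $x$ is a label, and $x\cdot y=p(x)\cdot p(y)$ for all other pairs. Declaring every index real, we obtain a Cartan datum. Its algebra and crystal are written $\U^\sharp$ and $B^\sharp$. A word or a weight is \emph{multiplicity free} if no label occurs in it twice.

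Let $\bi$ be a word in $I$ of weight $\bd$. For each imaginary $j$, replace its occurrences, from left to right, by $j_{d_j},\dots,j_2,j_1$. The resulting word $\bi^\sharp$ is called \emph{ordered}. Its weight $\bd^\sharp$ depends only on $\bd$. The group
\[
W_\bd=\prod_{j\in I^{im}}\mathfrak S_{d_j}
\]
permutes these labels. It acts by diagram automorphisms on $\U^\sharp_{\bd^\sharp}$, on $B^\sharp_{\bd^\sharp}$ and on the global basis.

\begin{lem}\label{L:maps}
The rules $\iota(F_\bi)=F_{\bi^\sharp}$ and $p(F_\bx)=F_{p(\bx)}$ define linear maps $\iota:\U\to\U^\sharp$ and $p$ from the multiplicity free part of $\U^\sharp$ to $\U$. We have $p\iota=1$. Both maps commute with the bar involutions and preserve the $\A$-forms. Moreover,
\[
\iota(\tf_\bi1)=\tf_{\bi^\sharp}1,\qquad p(\tf_\bx1)=\tf_{p(\bx)}1\quad\text{for $\bx$ multiplicity free}.
\]
\end{lem}

\begin{proof}
A nontrivial relation (\ref{E:serre}) or (\ref{E:comm}) of $\U$ contains each imaginary index at most once. If we multiply it by monomials on both sides and label the result, we get a relation of $\U^\sharp$ multiplied by monomials. So $\iota$ is well defined.

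A defining relation of $\U^\sharp$ of multiplicity free weight is either (\ref{E:serre}) with $i\in I^{re}$, or the commutation of two orthogonal indices. Its image under $p$ holds in $\U$, so $p$ is well defined. The assertions on $p\iota$, on the involutions and on the $\A$-forms are clear on monomials.

For $i\in I^{re}$, both maps commute with left multiplication by $F_i$, and with $e_i'$ by (\ref{E:eprime}). Hence they commute with $\tf_i$. If a label $x$ does not occur in the weight of $u$, then $e'_xu=0$, so $\tf_xu=F_xu$. Thus $\tf_x$ corresponds to $\tf_{p(x)}$, and the last formulas follow by induction on the length of the word.
\end{proof}

\begin{theo}\label{T:unf}
Let $I$ be any datum.
\begin{enumerate}
\item[i)] The map $\iota$ induces an injection $B_\bd\to B^\sharp_{\bd^\sharp}$ whose image meets each $W_\bd$-orbit exactly once, and $\iota G(b)=G(\iota b)$.
\item[ii)] The $G(\iota b)$ are exactly the elements of the global basis of $\U^\sharp$ which occur in the expansion of an ordered monomial.
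\item[iii)] If $\beta\in B^\sharp$ has multiplicity free weight, then $p\beta\in B$ and $pG(\beta)=G(p\beta)$.
\end{enumerate}
\end{theo}

\begin{proof}
We work in the weights $\bd$ and $\bd^\sharp$. Consider the idempotent $e=\iota p$. By Lemma~\ref{L:maps}, $e(\tf_\bx1)=\tf_{\bx^\circ}1$, where $\bx^\circ$ is the unique ordered word in $W_\bd\,\bx$. So $e$ preserves the crystal lattice and sends each $\beta\in B^\sharp$ to an element of $W_\bd\,\beta$. It also preserves the $\A$-form and commutes with the bar involution. By (\ref{E:uniq}), $eG(\beta)=G(e\beta)$.

The modules $\iota(\U)$, $\iota(\U_\A)$ and $\iota(\cL)$ are the images under $e$ of their analogues for $I^\sharp$. Hence the $G(\beta)$ with $\beta\in eB^\sharp=\iota B$ form a basis of each of them, over $\Q(v)$, $\A$ and $\A_0$ respectively. This gives Theorem~\ref{T:glob} for $I$, the equality $\iota G(b)=G(\iota b)$, and ii). Since $ew=e$ for $w\in W_\bd$, each orbit contains exactly one element of $eB^\sharp$. Finally, iii) follows from Lemma~\ref{L:maps} and (\ref{E:uniq}).
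\end{proof}

Lusztig's construction by quivers with automorphisms \cite[Chapters 12--14]{L2} applies to $I^\sharp$. So ii) describes the global basis geometrically for nonsymmetric matrices as well. The following consequence is contained in \cite{KKP} when no $a_{ii}$ vanishes.

\begin{cor}
For a symmetric even Borcherds-Cartan matrix and a dominant integral weight $\Lambda$, the generators $E_i,F_i$ act on the global basis of the simple module $V(\Lambda)$ by matrices with entries in $\N[v,v^{-1}]$.
\end{cor}

\begin{proof}
The global basis of $V(\Lambda)$ consists of the nonzero vectors $G(b)v_\Lambda$ \cite{JKK}. For symmetric Cartan data the assertion is known by \cite{KK,VV}.

Put $\Lambda^\sharp(h_x)=\Lambda(h_{p(x)})$. The multiplicity free defining relations of $V(\Lambda^\sharp)$ are $F_i^{\Lambda(h_i)+1}v_{\Lambda^\sharp}=0$ for $i\in I^{re}$, and $F_xv_{\Lambda^\sharp}=0$ for the labels with $\Lambda^\sharp(h_x)=0$. Their images hold in $V(\Lambda)$ \cite[Proposition 2.2]{JKK}. So $p$ induces a map from the multiplicity free part of $V(\Lambda^\sharp)$ to $V(\Lambda)$. By Theorem~\ref{T:unf}, it sends basis vectors to basis vectors or to zero, and it reaches every basis vector.

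We have $F_ip(u)=p(F_xu)$, where $x=i$ if $i$ is real, and $x$ is a label of $i$ not occurring in $u$ otherwise. Commuting $E_i$ through a monomial gives $E_ip(u)=\sum_{p(x)=i}p(E_xu)$. The assertion follows from the case of $V(\Lambda^\sharp)$.
\end{proof}

\parag{2.2. Strings and stabilizers.} From now on we form $I^\sharp$ \emph{after replacing $j\cdot j$ by $0$ for every imaginary $j$}. By Section~1.2 this changes neither $\U$ nor its global basis. The labels of a given $j$ are now mutually orthogonal.

A \emph{shape} of $\bd$ is a family $\mu=(\mu_j)_{j\in I^{im}}$, where $\mu_j$ is a composition of $d_j$ with positive parts. It cuts each list $j_{d_j},\dots,j_1$ into consecutive \emph{blocks}. Let $W_\mu\subset W_\bd$ be the subgroup preserving each block. We write $\mu\preceq\nu$ if $\mu$ refines $\nu$, that is, if $W_\mu\subset W_\nu$. The shape with all parts equal to $1$ is denoted by $\mathbf 1$.

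A \emph{string} for $b\in B$ is an expression
\begin{equation}\label{E:string}
b=\tf_{i_1}^{\,n_1}\cdots\tf_{i_r}^{\,n_r}1,\qquad n_t>0,\qquad \tf_{i_{t+1}}^{\,n_{t+1}}\cdots\tf_{i_r}^{\,n_r}1\notin\tf_{i_t}B\quad\text{for all } t.
\end{equation}
Strings exist, as one sees by extracting a maximal power of some $\tf_i$ at each step. Listing from left to right the exponents $n_t$ with $i_t=j$, for each imaginary $j$, we get a shape $\bn$.

\begin{prop}\label{P:stab}
The stabilizer of $\iota b$ in $W_\bd$ is $W_\bn$. In particular, $\bn=\bn(b)$ does not depend on the string.
\end{prop}

\begin{proof}
We argue by induction on $r$. Write $b=\tf_i^{\,n}b'$ with $i=i_1$, $n=n_1$ and $b'\notin\tf_iB$. If $i$ is real, then $\tf_i$ is injective on $B^\sharp$ and commutes with $W_\bd$. So $\iota b$ and $\iota b'$ have the same stabilizer.

Suppose that $i$ is imaginary, and let $O=\{i_a\mid d_i-n<a\le d_i\}$. Then $\iota b=\tf_O\,\iota b'$, where $\tf_O=\prod_{x\in O}\tf_x$ acts as multiplication by the commuting elements $F_x$. In particular, $\te_x\iota b\neq0$ for $x\in O$.

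Let $y\notin O$ be another label of $i$. Multiplication by $F_x$, for $x\in O$, commutes with $F_y$ and $e'_y$, hence with $\te_y$. Thus $\te_y\iota b=\tf_O\,\te_y\iota b'$. If this were nonzero, we would have $\iota b'\in\tf_yB^\sharp$. Applying $p$ would give $b'\in\tf_iB$, which is excluded.

So $O$ is exactly the set of labels $x$ of $i$ with $\te_x\iota b\ne0$. The stabilizer of $\iota b$ therefore preserves $O$, and lies in $\mathfrak S_O\times W_{\bd-n\epsilon_i}$. The first factor fixes $\iota b$. An element of the second fixes $\iota b$ if and only if it fixes $\iota b'$, because $\tf_O$ is injective.
\end{proof}

\section{Quivers and decorated crystals}

\parag{3.1. Quivers.} Let $Q$ be a quiver with countable vertex set $I$ and finitely many arrows between any two vertices. Let $c_i$ be the number of loops at $i$. Put $a_{ii}=2-2c_i$, and for $i\neq j$ let $-a_{ij}$ be the number of arrows joining $i$ and $j$ in either direction. This is a datum, with $i\cdot j=a_{ij}$. An imaginary vertex $j$ is \emph{isotropic} if $c_j=1$ and \emph{hyperbolic} if $c_j\ge2$.

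Let $\widehat I$ be the set of pairs $(i,l)$, with $l=1$ if $i$ is real and $l\ge1$ if $i$ is imaginary. It is a datum for
\[
(i,l)\cdot(j,m)=lm\,a_{ij}.
\]
We write $\hU=\U(\widehat I)$, with generators $F_{i,l}$ and crystal lattice $\widehat\cL$. This is the algebra of \cite{Boz}. We also need the datum $\check I$, which differs from $\widehat I$ only in that $(j,l)\cdot(j,m)=-2lm$ for isotropic $j$. Put $\cU=\U(\check I)$.

Both algebras are graded by giving $F_{i,l}$ the \emph{degree} $l\epsilon_i$. The \emph{shape} of a word $\bs$ in $\widehat I$ lists, for each imaginary $j$, the integers $l$ of its letters $(j,l)$ from left to right.

\begin{lem}\label{L:subst}
There are algebra homomorphisms
\[
\rho:\cU\to\hU,\quad F_{i,l}\mapsto F_{i,l},\qquad\qquad\psi:\cU\to\U,\quad F_{i,l}\mapsto F_i^l .
\]
We have $\rho\tf_{i,l}=\tf_{i,l}\,\rho$ and $\psi\tf_{i,l}=\tf_i^{\,l}\psi$. Both maps send global basis elements to global basis elements, compatibly with the induced maps of crystals.
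\end{lem}

\begin{proof}
For existence, only the relation (\ref{E:serre}) for $\psi$ needs checking. Fix a real $i$, and put $\ad(u)=F_iu-v^{-i\cdot\bd}uF_i$ for $u\in\U_\bd$. By the quantum binomial theorem, (\ref{E:serre}) reads $\ad^{1-a_{ij}}(F_j)=0$, and we must show that $\ad^{1-la_{ij}}(F_j^l)=0$. Since $\ad$ is a twisted derivation, this element is a combination of products $\ad^{k_1}(F_j)\cdots\ad^{k_l}(F_j)$ with $\sum k_t=1-la_{ij}$. Some $k_t$ exceeds $-a_{ij}$, so each product vanishes.

Both maps commute with $F_i$ and $e_i'$ for real $i$, hence with $\tf_i$. The formulas for imaginary indices are immediate. The last assertion follows from (\ref{E:uniq}).
\end{proof}

\parag{3.2. Decorations.} In $\cU$ there is no commutation relation between two generators lying over the same imaginary vertex. Hence
\[
\cU=\bigoplus_{\bd,\mu}\cU_{\bd,\mu},
\]
where $\cU_{\bd,\mu}$ is spanned by the monomials of degree $\bd$ and shape $\mu$. For real $i$, the operators $F_i$ and $e_i'$ preserve shapes. So $\tf_\bs1$ has the degree and shape of $\bs$. The projections onto the summands thus preserve the crystal lattice. They also preserve the $\A$-form and commute with the bar involution. By (\ref{E:uniq}), each $\cU_{\bd,\mu}$ is spanned by a part of the global basis.

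For a word $\bs$ in $\widehat I$, let $\bs^\sharp$ be the ordered word with $\iota\psi(F_\bs)=F_{\bs^\sharp}$. Each letter $(j,l)$ of $\bs$ becomes a block of $l$ adjacent labels.

\begin{prop}\label{P:dec}
The map $\psi$ sends the global basis of $\cU_{\bd,\mu}$ bijectively onto
\[
\{G(b)\mid b\in B_\bd,\ \mu\preceq\bn(b)\}.
\]
\end{prop}

\begin{proof}
If $\bs$ has shape $\mu$, then $\iota\psi(\tf_\bs1)=\tf_{\bs^\sharp}1$ is fixed by $W_\mu$, because the labels of a block are adjacent and commute. By Proposition~\ref{P:stab}, the image lies in the stated set. Conversely, let $\mu\preceq\bn(b)$. Cutting the imaginary exponents of a string for $b$ according to $\mu$ gives a word $\bs$ of shape $\mu$ with $\psi(\tf_\bs1)\equiv b$. This proves surjectivity.

Let $\check\iota$ be the unfolding map of the datum $\check I$. We claim that
\begin{equation}\label{E:iso}
(\check\iota u,\check\iota u')=(\iota\psi u,\iota\psi u')\qquad\text{for } u,u'\in\cU_{\bd,\mu}.
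\end{equation}
Take $u=F_\bs$, $u'=F_\bt$, and compute both sides by (\ref{E:form}). On either side the matching of labels is forced. As $\bs$ and $\bt$ have the same shape, it pairs the $a$-th letter of $\bs$ over an imaginary vertex $j$ with the $a$-th letter of $\bt$ over $j$. On the right side it moves the corresponding block as a whole. So both sums run over the same matchings of real letters. Two letters over the same imaginary vertex are never inverted. Any other inversion, of letters $(i,l)$ and $(i',l')$, contributes $v^{-ll'a_{ii'}}$ to both sides. This proves (\ref{E:iso}).

Now let $u\ne u'$ be global basis elements. By Theorem~\ref{T:unf} and (\ref{E:orth}), the left side of (\ref{E:iso}) lies in $v\A_0$. If $\psi u=\psi u'$, the right side would lie in $1+v\A_0$. This proves injectivity.
\end{proof}

For $\mu\preceq\bn(b)$, let $\check G(b,\mu)\in\cU_{\bd,\mu}$ be the global basis element above $G(b)$, and put
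\[
G(b,\mu)=\rho\,\check G(b,\mu)\in\hU .
\]
Giving $\mu\preceq\bn(b)$ amounts to giving a composition of each part of each $\bn_j(b)$. We call $\mu$ a \emph{decoration} of $b$ if these compositions are partitions whenever $j$ is isotropic. Let $\Dec(b)$ be the set of decorations. Any $\mu\preceq\bn(b)$ yields a decoration $\mu^+$, by sorting the compositions at the isotropic vertices.

In the word $\bs$ obtained by cutting a string for $b$, this sorting permutes adjacent letters whose generators commute in $\hU$. Hence $G(b,\mu)=G(b,\mu^+)$. Since $\rho(\tf_\bs1)=\tf_\bs1$ for every word $\bs$, we conclude:
\begin{equation}\label{E:exhaust}
\text{the $G(b,\mu)$ with $b\in B$, $\mu\in\Dec(b)$ exhaust the global basis of $\hU$.}
\end{equation}

For $\lambda,\mu\in\Dec(b)$, put $K_{\lambda\mu}=0$ unless $\lambda_j=\mu_j$ for all hyperbolic $j$. In that case, let $K_{\lambda\mu}$ be the product of the Kostka numbers of the corresponding partitions, over all parts of $\bn_j(b)$ and all isotropic $j$. The matrix $(K_{\lambda\mu})$ is unitriangular \cite[I.6]{Mac}. We write $\dim\lambda$ for the product of the numbers of standard tableaux of the partitions of $\lambda$ at the isotropic vertices.

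\section{The algebra of perverse sheaves}

\parag{4.1. Lusztig sheaves.} Varieties are over $\overline{\mathbb F}_q$, sheaves are $\Ql$-sheaves, and Tate twists are ignored. For a smooth irreducible variety $Y$ we put $\cC_Y=\Ql[\dim Y]$.

Fix an $I$-graded space $V$ of dimension $\bd$. Let $G_\bd=\prod_iGL(V_i)$, and let $E$ be the space of representations of $Q$ on $V$. Sheaves on closed subvarieties of $E$, such as the nilpotent locus, are extended by zero.

For a word $\bs=((i_1,l_1),\dots,(i_r,l_r))$ of degree $\bd$, let $\tF_\bs$ be the variety of pairs $(x,D_\bullet)$, where $x\in E$ and $0=D_0\subset\dots\subset D_r=V$ is a graded flag with
\[
\dim D_t/D_{t-1}=l_t\epsilon_{i_t},\qquad x(D_t)\subset D_{t-1}.
\]
It is smooth, and projective over $E$. The direct image $L_\bs$ of $\cC_{\tF_\bs}$ in $E$ is a semisimple complex \cite{BBD}. Let $\mathcal S_\bd$ be the set of simple perverse sheaves which occur, up to shift, in some $L_\bs$.

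Let $\cK$ be the free $\A$-module on $\bigsqcup_\bd\mathcal S_\bd$, where $[S[n]]=v^n[S]$. Lusztig's induction makes it an algebra in which $[L_\bs][L_\bt]=[L_{\bs\bt}]$; see \cite[Section 5.1]{LL}. The version of \cite{L3}, in which the loops are only required to preserve the flag, is obtained by a Fourier-Deligne transform along the loops \cite[\S4]{KS2}.

\parag{4.2. The sheaves of Kang and Schiffmann.} Regard a word $\bi$ in $I$ as a word of shape $\mathbf 1$. Intersecting flags with $V^{im}=\bigoplus_{j\in I^{im}}V_j$ factors the projection as
\[
\tF_\bi\xrightarrow{\ \pi_1'\ }\tF^{im}_\bi\xrightarrow{\ \pi_1\ }E .
\]
Here $\tF_\bi^{im}$ consists of a nilpotent $x$ and a graded flag $D_\bullet$ in $V^{im}$, of type the imaginary subword of $\bi$, such that $x(D_t)\subset D_{t-1}\oplus V^{re}$. Let $\mathcal P_\bd$ be the set of complexes $\pi_{1!}T$, where $\bi$ has weight $\bd$ and $T$ is a simple constituent of $\pi'_{1!}\cC_{\tF_\bi}$.

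The isomorphism $\Theta$ of \cite[Theorem 4.1]{KS} sends $F_\bi$ to $[L_\bi]$, and their \emph{canonical basis} is the preimage of the classes of the elements of $\bigsqcup_\bd\mathcal P_\bd$. We shall see that these classes are linearly independent in $\cK$. So their Grothendieck group may be regarded as a submodule of $\cK$.

\parag{4.3. The comparison theorems.} The two theorems below are proved in Section~5, where the sheaves $S(b,\lambda)$ are constructed explicitly.

\begin{theo}\label{T:main}
Let $Q$ be any quiver.
\begin{enumerate}
\item[i)] The set $\mathcal S_\bd$ consists of pairwise nonisomorphic sheaves $S(b,\lambda)$, indexed by $b\in B_\bd$ and $\lambda\in\Dec(b)$.
\item[ii)] The elements $G(b,\mu)$, for $b\in B$ and $\mu\in\Dec(b)$, are distinct and form the global basis of $\hU$.
\item[iii)] The rule $F_\bs\mapsto[L_\bs]$ induces an isomorphism $\widehat\Theta:\hU_\A\to\cK$, and
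\[
\widehat\Theta\big(G(b,\mu)\big)=\sum_{\lambda\in\Dec(b)}K_{\lambda\mu}\,[S(b,\lambda)] .
\]
\end{enumerate}
\end{theo}

The existence of the isomorphism $\widehat\Theta$ is Bozec's theorem \cite{Boz}, which our argument reproves.

\begin{theo}\label{T:KS}
For any quiver, the canonical basis of Kang and Schiffmann is equal to the global basis of $\U$. The element $\mathbb P_b\in\mathcal P_\bd$ with $\Theta(G(b))=[\mathbb P_b]$ is
\[
\mathbb P_b\cong\bigoplus_\lambda S(b,\lambda)^{\oplus\dim\lambda},
\]
where $\lambda$ runs over the decorations of $b$ whose parts at the hyperbolic vertices all equal $1$.
\end{theo}

Thus distinct sheaves $\mathbb P_b$ have no simple summand in common. Also, $\End(\mathbb P_b)$ is isomorphic to the group algebra of $\prod\mathfrak S_{n_t}$, where the product is over the isotropic exponents of a string for $b$.

Theorem~\ref{T:main} gives a purely algebraic construction of each simple sheaf. Fix a string (\ref{E:string}) for $b$ and a decoration $\lambda$. If $i_t$ is real, put $T_t=\tf_{i_t}^{\,n_t}$. If $i_t=j$ is imaginary, let $(l_1,\dots,l_k)$ be the composition of $n_t$ given by $\lambda$, and let $T_t$ be left multiplication by
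\[
F_{j,l_1}\cdots F_{j,l_k}\quad(j\text{ hyperbolic}),\qquad\det\big(F_{j,\,l_a-a+a'}\big)_{1\le a,a'\le k}\quad(j\text{ isotropic}).
\]
Here $F_{j,0}=1$, and $F_{j,l}=0$ for $l<0$.

\begin{cor}
The element $\widehat\Theta^{-1}[S(b,\lambda)]$ is the unique bar-invariant element of $\hU_\A\cap\widehat\cL$ congruent to $T_1\cdots T_r1$ modulo $v\widehat\cL$. Lusztig's basis equals the global basis of $\hU$ if and only if $Q$ has no isotropic vertex.
\end{cor}

\begin{proof}
The Schur functions satisfy $h_\mu=\sum_\lambda K_{\lambda\mu}s_\lambda$ and the Jacobi-Trudi formula \cite[I.3, I.6]{Mac}. The first assertion thus follows by inverting the formula of Theorem~\ref{T:main} iii) and using (\ref{E:uniq}). Without isotropic vertices, $(K_{\lambda\mu})$ is the identity matrix. If $j$ is isotropic, the simple sheaves of degree $2\epsilon_j$ correspond to $F_{j,2}$ and $F_{j,1}^2-F_{j,2}$, whereas the global basis consists of $F_{j,2}$ and $F_{j,1}^2$.
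\end{proof}

\section{Proof of the comparison theorems}

\parag{5.1. The unfolded quiver.} Write $E=E'\times E''$, where $E'$ collects the arrows which are not loops and $E''=\bigoplus_j\End(V_j)^{c_j}$. Let $Q^\sharp$ be the quiver on $I^\sharp$ having one arrow $x\to y$ for each arrow $p(x)\to p(y)$ of $Q$ which is not a loop. It has no loops, and its Cartan datum is the one fixed in Section~2.2.

For each imaginary $j$, choose a basis of $V_j$ indexed by $j_{d_j},\dots,j_1$. Then $V$ is $I^\sharp$-graded of dimension $\bd^\sharp$, and \emph{$E'$ is the representation space of $Q^\sharp$ on $V$}. Let $L^\sharp_\bx$ denote the Lusztig sheaves of $Q^\sharp$.

\begin{theo}[\cite{L1}, {\cite[Theorem 13.2.11]{L2}}, \cite{GL}]\label{T:L}
For a quiver without loops, the rule $F_\bx\mapsto[L_\bx]$ induces an isomorphism $\U_\A\to\cK$ which takes the global basis onto the set of classes of simple perverse sheaves.
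\end{theo}

Lusztig uses decreasing flags; one passes to our convention by dualizing $V$ and reversing the arrows.

Let $R_b$ be the simple perverse sheaf on $E'$ corresponding to $G(\iota b)$. Embed $W_\bd$ in $G_\bd$ by permutation matrices. Since $w_*L^\sharp_\bx\cong L^\sharp_{w\bx}$, the isomorphism of Theorem~\ref{T:L} is $W_\bd$-equivariant. Theorem~\ref{T:unf} and Proposition~\ref{P:stab} therefore give
\begin{equation}\label{E:wR}
R_b\cong w_*R_{b'}\quad\Longleftrightarrow\quad b=b'\ \text{ and }\ w\in W_{\bn(b)} .
\end{equation}
By Proposition~\ref{P:dec}, the $G(\iota b)$ with $\mu\preceq\bn(b)$ form a basis of the span of the $F_{\bs^\sharp}$ with $\bs$ of shape $\mu$. Hence:
\begin{equation}\label{E:const}
\text{the constituents of the $L^\sharp_{\bs^\sharp}$, $\bs$ of shape $\mu$, are the $R_b$ with $\mu\preceq\bn(b)$.}
\end{equation}

\parag{5.2. Restoring the loops.} A shape $\mu$ defines a standard flag in each $V_j$, whose $t$-th term is spanned by the first $t$ blocks. Let $P_\mu\subset G_\bd$ be the stabilizer of these flags. Let $\n(\mu_j)\subset\End(V_j)$ be the corresponding nilradical, and put
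\[
\n_\mu=\bigoplus_j\n(\mu_j)^{c_j}\subset E'',\qquad X_\mu=G_\bd\times_{P_\mu}\n_\mu .
\]

Let $P\subset P'$ be parabolic subgroups of $G_\bd$, acting on a variety $Y$. A $P$-equivariant complex $N$ on $Y$ determines a $P'$-equivariant complex $\widetilde N$ on $P'\times_PY$, whose restriction to $Y$ is $N[\dim P'/P]$. We write $\Gamma_P^{P'}N$ for the direct image of $\widetilde N$ under the action map to $Y$. These are the induction functors of \cite{BL}, up to shift. They are transitive. By the projection formula, $\Gamma_P^{P'}(R\boxtimes M)\cong R\boxtimes\Gamma_P^{P'}M$ when $R$ is $P'$-equivariant.

For a $P_\mu$-equivariant complex $R$ on $E'$, put
\[
\Phi_\mu(R)=\Gamma_{P_\mu}^{G_\bd}(R\boxtimes\cC_{\n_\mu}).
\]
Thus $\Phi_\mu(R)$ is the direct image of $\cR=(R\boxtimes\cC_{\n_\mu})^\sim$ under the projective map
\[
G_\bd\times_{P_\mu}(E'\times\n_\mu)\cong E'\times X_\mu\longrightarrow E'\times E''.
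\]
If $R$ is a simple perverse sheaf, so is $\cR$.

\begin{lem}\label{L:geom}
Let $\bs$ have shape $\mu$. Then $L^\sharp_{\bs^\sharp}$ is $P_\mu$-equivariant. Under the map $\tF_\bs\to E'\times X_\mu$ which remembers only the flags induced on the imaginary $V_j$, the direct image of $\cC_{\tF_\bs}$ is $(L^\sharp_{\bs^\sharp}\boxtimes\cC_{\n_\mu})^\sim$. In particular, $L_\bs\cong\Phi_\mu(L^\sharp_{\bs^\sharp})$.
\end{lem}

\begin{proof}
Consider the flags of type $\bs$ which induce the standard flag on each imaginary $V_j$. Such a flag is determined by its real components, and so is an $I^\sharp$-graded flag of type $\bs^\sharp$. So these two sets of flags are identified by refinement.

A point $(x',x'')\in E'\times E''$ satisfies the incidence condition for such a flag if and only if $x''\in\n_\mu$ and $x'$ satisfies it. For $x'$, the conditions for the flag and for its refinement are equivalent. Indeed, each $D_t/D_{t-1}$ lives at a single vertex of $Q$, and $x'$ has no loop component. Hence
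\[
\tF_\bs\cong G_\bd\times_{P_\mu}\big(\tF^\sharp_{\bs^\sharp}\times\n_\mu\big),
\]
where $\tF^\sharp_{\bs^\sharp}$ is the incidence variety of $Q^\sharp$, and it maps $P_\mu$-equivariantly to $E'$. The lemma follows by base change.
\end{proof}

By (\ref{E:const}) and the equivariant decomposition theorem, $R_b$ is $P_\mu$-equivariant whenever $\mu\preceq\bn(b)$. Moreover, $\Phi_\mu R_b$ is then a shifted direct summand of some $L_\bs$. On $\cU_{\bd,\mu}$, compose $\iota\psi$, the isomorphism of Theorem~\ref{T:L}, and the map $[R_b]\mapsto[\Phi_\mu R_b]$. We obtain a linear map $\check\Theta:\cU\to\cK\otimes_\A\Q(v)$ with
\begin{equation}\label{E:check}
\check\Theta(F_\bs)=[L_\bs],\qquad\check\Theta\big(\check G(b,\mu)\big)=[\Phi_\mu R_b].
\end{equation}

\parag{5.3. Morphisms.} All morphisms here are taken in the ordinary derived category.

\begin{prop}\label{P:hom}
Let $\mu\preceq\bn(b)$ and $\mu'\preceq\bn(b')$.
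\begin{enumerate}
\item[i)] The complex $\Phi_\mu R_b$ is a semisimple perverse sheaf.
\item[ii)] $\Hom(\Phi_\mu R_b,\Phi_{\mu'}R_{b'})=0$ unless $b=b'$ and $\mu_j=\mu'_j$ for all hyperbolic $j$.
\item[iii)] If all parts of $\mu$ at the isotropic vertices equal $1$, then $\dim\End(\Phi_\mu R_b)\le\prod n!$, where $n$ runs over the parts of $\bn_j(b)$ for all isotropic $j$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $X=X_\mu$, $X'=X_{\mu'}$ and $Z=X\times_{E''}X'$. The $G_\bd$-orbits on $G_\bd/P_\mu\times G_\bd/P_{\mu'}$ are indexed by $w\in W_\mu\backslash W_\bd/W_{\mu'}$. They stratify $Z$ by vector bundles $Z_w$ over these orbits.

Let $N_j$, $N'_j$ and $M_j$ be the dimensions of $\n(\mu_j)$, of $w\,\n(\mu'_j)$ and of their intersection. The orbit of $w$ has dimension $\sum_j(N_j+N_j'-M_j)$, and $Z_w$ has rank $\sum_jc_jM_j$ over it. Also, $\dim X=\sum_j(1+c_j)N_j$, and similarly for $X'$. Therefore
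\begin{equation}\label{E:delta}
\delta_w:=\dim X+\dim X'-2\dim Z_w=\sum_{j\in I^{im}}(c_j-1)(N_j+N'_j-2M_j)\ \ge\ 0 .
\end{equation}
Equality holds exactly when $\n(\mu_j)=w\,\n(\mu'_j)$ for each hyperbolic $j$. This means that $\mu_j=\mu'_j$ and that the $j$-component of $w$ preserves the blocks of $\mu_j$.

Let $\cR$ and $\cR'$ be the simple perverse sheaves on $E'\times X$ and $E'\times X'$ attached to $R_b$ and $R_{b'}$. Let $r,r'$ be the projections from $E'\times Z$, and let $r_w,r'_w$ be their restrictions to $E'\times Z_w$. Adjunction and proper base change give
\[
\Hom(\Phi_\mu R_b,\Phi_{\mu'}R_{b'}[n])\cong\Hom(r^*\cR,r'^!\cR'[n]).
\]
By the long exact sequences of the stratification, the dimension of this space is at most
\[
\sum_w\dim\Hom(r_w^*\cR,\,r_w'^!\cR'[n]).
\]

The sheaf $\cR$ is a shifted pullback of a simple perverse sheaf on $E'\times G_\bd/P_\mu$, along a vector bundle. The map $E'\times Z_w\to E'\times G_\bd/P_\mu$ is smooth and surjective with connected fibres. The same holds for $\cR'$, for which we write the pullback as a shifted $!$-pullback. Hence
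\[
r_w^*\cR\cong\cR_w[\dim X-\dim Z_w],\qquad r_w'^!\cR'\cong\cR'_w[\dim Z_w-\dim X'],
\]
where $\cR_w$ and $\cR'_w$ are simple perverse sheaves.

The term of index $w$ is thus $\dim\Hom(\cR_w,\cR'_w[n-\delta_w])$. It vanishes for $n<\delta_w$. For $n=\delta_w$ it equals $1$ if $\cR_w\cong\cR'_w$, and $0$ otherwise. Restricting to $E'\times\{(P_\mu,wP_{\mu'},0)\}$, we see that $\cR_w\cong\cR_w'$ forces $R_b\cong w_*R_{b'}$.

So there are no morphisms of negative degree, and
\[
\dim\Hom(\Phi_\mu R_b,\Phi_{\mu'}R_{b'})\le\#\{w\mid\delta_w=0,\ R_b\cong w_*R_{b'}\}.
\]
Together with (\ref{E:wR}), this gives ii) and iii).

Finally, $\Phi_\mu R_b$ is a semisimple complex. If it had a simple summand $S[a]$ with $a\ne0$, then $S[-a]$ would also be a summand, by the relative hard Lefschetz theorem \cite[5.4.10]{BBD}. This would give a nonzero endomorphism of negative degree. So i) holds.
\end{proof}

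\parag{5.4. The simple summands.} We use the following form of Springer theory for $GL_n$; see \cite{BM}, combined with Young's rule. Let $\mu$ be a composition of $n$, with parabolic subgroup $P(\mu)$ and nilradical $\n(\mu)$, and let $\mu^+$ be the sorted partition. Under $GL_n\times_{P(\mu)}\n(\mu)\to\mathfrak{gl}_n$, the direct image of the constant perverse sheaf is
\begin{equation}\label{E:spr}
\bigoplus_{\lambda\vdash n}IC\big(GL_n\cdot\n(\lambda)\big)^{\oplus K_{\lambda\mu^+}} .
\end{equation}
Here $GL_n\cdot\n(\lambda)$ is the closure of the nilpotent orbit of type $\lambda^t$.

For $\lambda\in\Dec(b)$, let $\nu$ be the shape with $\nu_j=\lambda_j$ for $j$ hyperbolic and $\nu_j=\bn_j(b)$ for $j$ isotropic. Then $\lambda\preceq\nu\preceq\bn(b)$, so $R_b$ is $P_\nu$-equivariant.

\medskip\noindent\textbf{Definition.}
$S(b,\lambda)=\Gamma_{P_\nu}^{G_\bd}\big(R_b\boxtimes IC(P_\nu\cdot\n_\lambda)\big)$.

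\begin{prop}\label{P:simple}
The $S(b,\lambda)$ are pairwise nonisomorphic simple perverse sheaves. For every $\mu\preceq\bn(b)$,
\begin{equation}\label{E:kostka}
\Phi_\mu R_b\cong\bigoplus_{\lambda\in\Dec(b)}S(b,\lambda)^{\oplus K_{\lambda\mu^+}} .
\end{equation}
\end{prop}

\begin{proof}
Let $\nu$ be the shape attached to $\mu^+$. By transitivity and the projection formula,
\[
\Phi_\mu R_b\cong\Gamma_{P_\nu}^{G_\bd}\big(R_b\boxtimes\Gamma_{P_\mu}^{P_\nu}\cC_{\n_\mu}\big).
\]
The map $P_\nu\times_{P_\mu}\n_\mu\to E''$ is a product over the imaginary vertices. At a hyperbolic vertex it is the inclusion of $\n(\mu_j)^{c_j}$. At an isotropic vertex it is the pullback of a product of maps as in (\ref{E:spr}), one for each part of $\bn_j(b)$, along the projection of the parabolic subalgebra of type $\nu_j$ onto its Levi quotient. So (\ref{E:spr}) gives (\ref{E:kostka}). By Proposition~\ref{P:hom} i), each $S(b,\lambda)$ is a semisimple perverse sheaf.

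We next check that $S(b,\lambda)\ne0$. Let $\nu$ be attached to $\lambda$, and put $Y=G_\bd\times_{P_\nu}(P_\nu\cdot\n_\lambda)$. By (\ref{E:delta}), $\dim X_\lambda\times_{E''}X_\lambda\le\dim X_\lambda$. So $X_\lambda\to E''$ is generically finite onto its image. This map factors through a surjection $X_\lambda\to Y$, so the same is true of $Y\to E''$.

Now $S(b,\lambda)$ is the direct image of a sheaf on $E'\times Y$ whose restriction to $E'\times\{y\}$, for general $y$, is a shifted translate of $R_b$. The image $x''\in E''$ of a general $y$ has finite fibre. By base change, that translate is a direct summand of the restriction of $S(b,\lambda)$ to $E'\times\{x''\}$. Hence $S(b,\lambda)\neq0$.

Fix $b$ and the components of $\lambda$ at the hyperbolic vertices. Let $\mu$ have these same components, and all parts $1$ at the isotropic vertices. Then (\ref{E:kostka}) reads
\[
\Phi_\mu R_b\cong\bigoplus_\lambda S(b,\lambda)^{\oplus\dim\lambda}.
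\]
All summands are nonzero semisimple perverse sheaves, so
\[
\dim\End(\Phi_\mu R_b)\ \ge\ \sum_\lambda(\dim\lambda)^2=\prod n! .
\]
Equality holds only if these $S(b,\lambda)$ are simple and pairwise nonisomorphic. Proposition~\ref{P:hom} iii) forces equality. By Proposition~\ref{P:hom} ii), sheaves with different $b$ or different hyperbolic components are not isomorphic either.
\end{proof}

\parag{5.5. End of the proofs.}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part i) follows from (\ref{E:const}), Lemma~\ref{L:geom} and Proposition~\ref{P:simple}.

We claim that $\check\Theta$ factors through $\rho$. The kernel of $\rho$ is spanned by the differences $F_\bs-F_{\bs'}$, where $\bs'$ is obtained from $\bs$ by exchanging adjacent letters $(j,l)$ and $(j,m)$, with $j$ isotropic. Let $\bt$ be the word in which these two letters are replaced by $(j,l+m)$. Then $\bs^\sharp=\bs'^\sharp=\bt^\sharp$.

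By (\ref{E:const}), the shape of $\bt$ refines $\bn(b)$ for every constituent $R_b$ of $L^\sharp_{\bt^\sharp}$. So the shapes $\mu,\mu'$ of $\bs,\bs'$ give the same decoration of $b$. By (\ref{E:kostka}), $\Phi_\mu R_b\cong\Phi_{\mu'}R_b$. Lemma~\ref{L:geom} now gives $L_\bs\cong L_{\bs'}$, which proves the claim.

We obtain an algebra homomorphism $\widehat\Theta$ on $\hU$ with $\widehat\Theta(F_\bs)=[L_\bs]$. By (\ref{E:check}) and (\ref{E:kostka}), it satisfies the formula in iii). Since $(K_{\lambda\mu})$ is unitriangular, the images of the $G(b,\mu)$, $\mu\in\Dec(b)$, form an $\A$-basis of $\cK$. In view of (\ref{E:exhaust}), this proves ii) and iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:KS}]
A graded flag in $V^{im}$ of given complete type is the same as a complete flag in each imaginary $V_j$. So $\tF_\bi^{im}$ is a closed subvariety of $E'\times X_{\mathbf 1}$. By Lemma~\ref{L:geom}, the simple constituents of $\pi'_{1!}\cC_{\tF_\bi}$ are the sheaves $(R\boxtimes\cC_{\n_{\mathbf 1}})^\sim$, where $R$ is a constituent of $L^\sharp_{\bi^\sharp}$. By (\ref{E:const}),
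\[
\mathcal P_\bd=\{\mathbb P_b\mid b\in B_\bd\},\qquad\text{where }\ \mathbb P_b=\Phi_{\mathbf 1}R_b .
\]
The decomposition of $\mathbb P_b$ is the case $\mu=\mathbf 1$ of (\ref{E:kostka}). It shows that the classes $[\mathbb P_b]$ are linearly independent in $\cK$.

Finally, $\Theta\psi=\check\Theta$ on $\cU_{\bd,\mathbf 1}$, as both sides send $F_\bi$ to $[L_\bi]$. Evaluating at $\check G(b,\mathbf 1)$ and using (\ref{E:check}), we get $\Theta(G(b))=[\mathbb P_b]$.
\end{proof}

\begin{thebibliography}{FHKK}
\small

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BL]{BL} J. Bernstein, V. Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. \textbf{1578}, Springer, 1994.

\bibitem[BM]{BM} W. Borho, R. MacPherson, \emph{Partial resolutions of nilpotent varieties}, Ast\'erisque \textbf{101--102} (1983), 23--74.

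\bibitem[Boz]{Boz} T. Bozec, \emph{Quivers with loops and perverse sheaves}, Math. Ann. \textbf{362} (2015), 773--797.

\bibitem[CG]{CG} N. Chriss, V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[FHKK]{FHKK} Z. Fan, S. Han, S.-J. Kang, Y. R. Kim, \emph{Crystal bases and canonical bases for quantum Borcherds-Bozec algebras}, arXiv:2211.02859.

\bibitem[FH]{FH} J. Fang, X. He, \emph{Thickening realization and positivity properties of canonical bases}, arXiv:2609.06676.

\bibitem[GL]{GL} I. Grojnowski, G. Lusztig, \emph{A comparison of bases of quantized enveloping algebras}, Contemp. Math. \textbf{153} (1993), 11--19.

\bibitem[JKK]{JKK} K. Jeong, S.-J. Kang, M. Kashiwara, \emph{Crystal bases for quantum generalized Kac-Moody algebras}, Proc. London Math. Soc. (3) \textbf{90} (2005), 395--438.

\bibitem[Ka]{Ka} S.-J. Kang, \emph{Quantum deformations of generalized Kac-Moody algebras and their modules}, J. Algebra \textbf{175} (1995), 1041--1066.

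\bibitem[KK]{KK} S.-J. Kang, M. Kashiwara, \emph{Categorification of highest weight modules via Khovanov-Lauda-Rouquier algebras}, Invent. Math. \textbf{190} (2012), 699--742.

\bibitem[KKP]{KKP} S.-J. Kang, M. Kashiwara, E. Park, \emph{Geometric realization of Khovanov-Lauda-Rouquier algebras associated with Borcherds-Cartan data}, arXiv:1202.1622.

\bibitem[KKT]{KKT} S.-J. Kang, Y. R. Kim, B. Tong, \emph{Quantum groups of Borcherds-Cartan type and Khovanov-Lauda-Rouquier algebras}, arXiv:2501.06209.

\bibitem[KS]{KS} S.-J. Kang, O. Schiffmann, \emph{Canonical bases for quantum generalized Kac-Moody algebras}, Adv. Math. \textbf{200} (2006), 455--478; arXiv:math/0311089.

\bibitem[KS2]{KS2} S.-J. Kang, O. Schiffmann, \emph{Addendum to ``Canonical bases for quantum generalized Kac-Moody algebras''}, arXiv:0711.1948.

\bibitem[Kas]{Kas} M. Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

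\bibitem[Li]{Li} Y. Li, \emph{Tensor product varieties, perverse sheaves, and stability conditions}, Selecta Math. \textbf{20} (2014), 359--401.

\bibitem[LL]{LL} Y. Li, Z. Lin, \emph{Canonical bases of Borcherds-Cartan type}, Nagoya Math. J. \textbf{194} (2009), 169--193; arXiv:0812.1449.

\bibitem[L1]{L1} G. Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{4} (1991), 365--421.

\bibitem[L2]{L2} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[L3]{L3} G. Lusztig, \emph{Tight monomials in quantized enveloping algebras}, Israel Math. Conf. Proc. \textbf{7} (1993), 117--132.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[VV]{VV} M. Varagnolo, E. Vasserot, \emph{Canonical bases and KLR-algebras}, J. Reine Angew. Math. \textbf{659} (2011), 67--100.

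\end{thebibliography}

\end{document}
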